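\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rmk}[theo]{Remark}

\title[Mean Value Theorems of Maximal Range]{Mean Value Theorems of Maximal
Range for Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the maximal radius of the mean value sets which the obstacle problem
produces on an arbitrary noncompact Riemannian manifold. On a complete manifold
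we continue these sets beyond that radius, to every volume below the volume of
the manifold, and we find the optimal integrability under which the mean value
theorem still holds. Neither result assumes anything about curvature.
\end{abstract}
\maketitle

\section{Introduction}\label{Intro}

In Euclidean space, the average of a subharmonic function over a ball increases
with the radius, and it tends to the value at the center as the ball shrinks.
This mean value theorem (MVT) is an identity for harmonic functions, and it holds
for balls of every size. The second feature makes it a global tool, since
Liouville theorems follow by sending the radius to infinity.

On a Riemannian manifold one usually has to give something up. Geodesic balls
have the mean value property only on harmonic manifolds \cite{W}, the formulas of
Ni \cite{N} carry a weight, and the inequalities of Li and Schoen \cite{LS} need
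curvature bounds and lose a constant. Caffarelli \cite{C} saw that the obstacle
problem yields sets on which an exact unweighted MVT holds. Blank and Hao
\cite{BH} proved this for divergence form operators, and Benson, Blank, and
LeCrone \cite{BBL} brought it to manifolds.

Theorem 1.1 of \cite{BBL} provides nested, relatively compact mean value sets
$D_{x_0}(r)$, of volume $r^n$, for $r$ below a maximal radius $r_0=r_0(x_0)$. It
does not identify $r_0$, and it says nothing about larger radii. Theorem 5.2 of
that paper gives $r_0=\infty$ on complete, strongly nonparabolic manifolds with
uniform nondegeneracy constants, and Remark 5.3 there points out that weaker
conditions must exist.

Several related results are available. Gustafsson and Roos \cite{GR} construct
the sets on closed manifolds by partial balayage, in the tradition of Sakai
\cite{S}. They also discuss the loss of mass at infinity in noncompact settings.
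Armstrong and Blank give a full proof of strict nesting for $r<r_0$ in
\cite{AB1}. In \cite{AB2} they show, in bounded Euclidean domains, that the
subsolution need only be defined on the set itself. Deng \cite{D} sweeps the area
measure of a hypersurface in a complete manifold of infinite volume. He obtains
compact support and conservation of volume when $\Ric\ge0$ and the volume growth
is Euclidean. To our knowledge, neither a formula for $r_0$ nor an MVT beyond
$r_0$ on general complete manifolds has been given.

Let $\M$ be a connected noncompact Riemannian manifold without boundary, of
dimension $n\ge2$ and volume $|\M|\le\infty$. We do not assume completeness, so a
manifold with boundary is covered through its interior. For $x_0\in\M$ define
\begin{equation}\label{eq:T}
T(x_0):=\inf\Big\{\int_{\M}v \;:\; v\ge0 \text{ is subharmonic on }\M,\
v(x_0)=1\Big\}.
\end{equation}
The choice $v\equiv1$ shows that $T(x_0)\le|\M|$. We index our sets by $t=r^n$.

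\begin{theo}[Mean Value Theorem of Maximal Range]\label{Main}
For each $x_0\in\M$ there is a family of connected open sets $D_t\ni x_0$,
defined for all $0<t<|\M|$, with the following properties.
\begin{itemize}
\item[(A)] If $s<t$ then $\overline{D_s}\subset D_t$, and $D_t$ shrinks to $x_0$
as $t\downarrow0$.
\item[(B)] $D_t$ is relatively compact if and only if $t<T(x_0)$. In that case
it is the set $D_{x_0}(t^{1/n})$ of \cite{BBL}, and
\[ r_0(x_0)^n=T(x_0)>0. \]
\item[(C)] Let $v$ be subharmonic on $D_t$, and assume one of the following:
\begin{itemize}
\item[(i)] $t\le T(x_0)$ and $v^+\in L^1(D_t)$;
\item[(ii)] $\M$ is complete, and $\Phi(v^+)\in L^1(D_t)$ for some nondecreasing
$\Phi:[0,\infty)\to(0,\infty)$ with
\begin{equation}\label{eq:Osgood}
\int_0^\infty\frac{d\sigma}{\Phi(\sigma)}<\infty .
\end{equation}
\end{itemize}
Then $|D_s|=s$ for $s\le t$, $v\in L^1(D_t)$, and $s\mapsto\int_{D_s}v$ is
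convex. Moreover, for $0<a<b\le t$,
\begin{equation}\label{eq:MVT}
v(x_0)=\lim_{s\downarrow0}\frac1{|D_s|}\int_{D_s}v
\le\frac1{|D_a|}\int_{D_a}v\le\frac1{|D_b|}\int_{D_b}v .
\end{equation}
\end{itemize}
Both alternatives in {\rm(C)} are optimal, even among arbitrary measurable sets.
If $T(x_0)<|E|<\infty$, then $v(x_0)>|E|^{-1}\int_Ev$ for some nonnegative
integrable subharmonic $v$ on $\M$. If $\Phi$ violates \eqref{eq:Osgood}, then
some complete $n$-manifold of infinite volume carries a harmonic $v$ such that,
for a suitable $x_0$ and every $E$ of large finite volume,
$\Phi(v^+)\in L^1(E)$ and $v(x_0)>|E|^{-1}\int_Ev$.
\end{theo}

So on \emph{every} complete manifold the MVT holds at \emph{every} volume below
$|\M|$ as soon as $v^+\in L^p$ for some $p>1$, or $v^+\in L\log^{1+\eps}L$.
In general it fails in $L\log L$. The theorem also replaces the sufficient
conditions of \cite{BBL} by a necessary and sufficient one.

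\begin{coro}[Criterion for the Full Range]\label{Crit}
We have $r_0(x)^n=|\M|$ for all $x\in\M$ if and only if every nonnegative
integrable subharmonic function on $\M$ is constant. If $|\M|=\infty$ and this
Liouville property fails, then $r_0(x)<\infty$ for all $x$.
\end{coro}

Part (C) comes from Theorem \ref{Range}, which gives the exact range of volumes
for any class of functions defined by a size condition, on any $\M$. In Section
\ref{Complete} we also find the optimal lower bound on the Ricci curvature that
forces $r_0^n=|\M|$. Finally, we show that strong nonparabolicity can be deleted
from \cite[Theorem 5.2]{BBL}, and that by itself it does not give $r_0=\infty$.

\section{Setting, Terminology, and Standard Estimates}\label{Setting}

We fix $x_0\in\M$ and use the following notation:
\[
\begin{array}{ll}
|S|,\ \chi_S & \text{the volume and the characteristic function of } S\\
S\Subset O & \overline S \text{ is a compact subset of } O\\
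d_y,\ B_y(\rho) & \text{the distance from } y, \text{ and the ball }
\{d_y<\rho\}\\
\Delta & \text{the Laplace--Beltrami operator}\\
\text{smooth domain} & \text{a connected open } N\Subset\M
\text{ with smooth boundary}\\
G_N & \text{the Dirichlet Green's function, } -\Delta G_N(\cdot,y)=\delta_y\\
G_Nf & \text{the potential } \int_NG_N(\cdot,y)f(y)\,dy\\
U_1\Subset U_2\Subset\cdots & \text{smooth domains which contain } x_0
\text{ and exhaust }\M .
\end{array}
\]
A \emph{subharmonic} function is a locally integrable $v$ with $\Delta v\ge0$ in
the sense of distributions. We always take the upper semicontinuous
representative $v(x)=\operatorname{ess\,lim\,sup}_{y\to x}v(y)$. Besides the
maximum principle and Harnack's inequality, we need the following local facts
(see \cite{He} and \cite[Chapters 8 and 9]{GT}).

\begin{itemize}
\item[(S1)] If $v$ is subharmonic near the closure of a smooth domain $N$, then
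$v=h-\int_NG_N(\cdot,y)\,d\mu(y)$ in $N$, where $\mu=\Delta v$ and $h$ is
harmonic. Replacing $v$ by $h$ in $N$ gives a subharmonic function, the
\emph{Poisson modification} of $v$. It increases with $N$, and
$v\le h\le\max_{\overline N}v$.
\item[(S2)] If $v\ge0$ is subharmonic on $O$ and $K\subset O$ is compact, then
\[ \sup_Kv+\|\nabla v\|_{L^2(K)}\le C(K,O)\int_Ov . \]
In particular $v\in L^\infty_\loc\cap W^{1,2}_\loc$. By approximation,
$\int\nabla v\cdot\nabla\varphi\le0$ for nonnegative $\varphi\in W^{1,2}$ with
compact support in $O$, and $\int v\,\Delta\varphi\ge0$ if also
$\varphi\in W^{2,2}$.
\item[(S3)] Let $v_j\ge0$ be subharmonic on $U_j$, with integrals bounded on each
compact set. Then a subsequence converges in $L^1_\loc$ and almost everywhere to
a subharmonic $v$ on $\M$. Along it, $\limsup v_j(x)\le v(x)$ for every $x$.
\end{itemize}
The convergence in (S3) follows from (S2) and Rellich's theorem. For the last
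assertion, note that $v_j\to v$ boundedly and almost everywhere on almost every
small sphere about $x$, and use (S1) and the upper semicontinuity of $v$.

\section{The Obstacle Problem on a Noncompact Manifold}\label{ObProb}

\subsection{Existence}
We begin with the problem of \cite[Section 4]{BBL}. In the notation used there,
the function below is $r^n(G-w_r)$ with $t=r^n$.

\begin{lem}[The Problem on a Domain]\label{Local}
Let $N\ni x_0$ be a smooth domain and let $t>0$. There is a unique
$u=u_t^N\ge0$ such that $tG_N(\cdot,x_0)-u\in W^{2,p}(N)\cap W_0^{1,2}(N)$ for
all $p<\infty$, and
\begin{equation}\label{eq:obst}
\Delta u=\chi_{\{u>0\}}-t\delta_{x_0}.
\end{equation}
The sets $\{u>\eps\}$, $\eps\ge0$, are connected, and $|\{u>0\}|\le t$.
Furthermore, $u\le f$ whenever $f:N\to[0,\infty]$ is continuous, locally
integrable, and satisfies $\Delta f\le1-t\delta_{x_0}$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{Local}]
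We recall the usual penalization argument. Let $G=G_N(\cdot,x_0)$ and
$\beta_\eps(\sigma)=\min\{\sigma^+/\eps,1\}$. Schauder's fixed point theorem
gives a solution of $z_\eps=G_N\big(\beta_\eps(tG-z_\eps)\big)$. The function
$tG-z_\eps$ vanishes on $\partial N$ and is harmonic where it is negative, so it
is nonnegative. The $z_\eps$ are bounded in every $W^{2,p}$, and a subsequence
converges in $C^1(\overline N)$ to some $z$. Then $u=tG-z\ge0$ has $\Delta u=1$
on $\{u>0\}\setminus\{x_0\}$. Its second derivatives vanish almost everywhere on
$\{u=0\}$, so \eqref{eq:obst} holds.

By the maximum principle every component of $\{u>\eps\}$ contains $x_0$. The
outer normal derivative of $u$ on $\partial N$ is nonpositive, so the divergence
theorem gives $|\{u>0\}|\le t$. Finally, $u-f$ is a subsolution on $\{u>0\}$ with
nonpositive upper limits at the boundary of that set. Hence $u\le f$, which also
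gives uniqueness.
\end{proof}

By this comparison property, the functions $u_t^j:=u_t^{U_j}$, extended by zero,
increase with $j$. For $0<t<|\M|$ we define
\[ u_t:=\lim_{j\to\infty}u_t^j,\qquad D_t:=\{u_t>0\}, \]
and we put $u_0=0$ and $D_0=\emptyset$.

\begin{lem}[The Problem on $\M$]\label{Global}
Let $0<t<|\M|$.
\begin{itemize}
\item[(a)] $D_t$ is a connected open neighborhood of $x_0$ with $|D_t|\le t$, and
$u_t$ solves \eqref{eq:obst} on $\M$. In each smooth domain $N\ni x_0$,
\begin{equation}\label{eq:rep}
u_t=tG_N(\cdot,x_0)-G_N\chi_{D_t}+h,
\end{equation}
where $h\ge0$ is harmonic and equals $u_t$ on $\partial N$.
\item[(b)] For $x\ne x_0$, the function $s\mapsto u_s(x)$ is nondecreasing and
convex on $[0,|\M|)$. We have $D_t=\bigcup_{s<t}D_s$. If $|\M|=\infty$, then
$\bigcup_sD_s=\M$.
\item[(c)] If $x_0\in B\Subset\M$ with $B$ open, then
$\sup_{\M\setminus B}u_t=\max_{\partial B}u_t$.
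\item[(d)] For a smooth domain $N\ni x_0$ and any $s>0$, we have
$\{u_s^N>0\}\Subset N$ if and only if $s<|\M|$ and $D_s\Subset N$. In this case
$u_s^N=u_s$.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Lemma \ref{Global}]
(a) Take any $k$ with $|U_k|>t$, and let $N=U_{k+1}$. For $j>k+1$ write
$u_t^j=tG_N(\cdot,x_0)-G_N\chi_{\{u_t^j>0\}}+h_j$ in $N$. Here $h_j$ is harmonic,
and it is nonnegative because its boundary values are. Since
$|\{u_t^j>0\}|\le t$, the function $u_t^j$ vanishes at some point of $U_k$. At
that point $h_j\le\max G_N1$. By Harnack's inequality the $h_j$ are locally
bounded in $N$, uniformly in $j$. The sets $\{u_t^j>0\}$ increase to $D_t$, so we
may pass to the limit in the representation and in \eqref{eq:obst}. As $k$ is
arbitrary, (a) follows.

(b) For $s<t$, the function $u_t^j$ is a comparison function for $u_s^j$.
Likewise $(1-\lambda)u_a^j+\lambda u_c^j$ is one for
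$u^j_{(1-\lambda)a+\lambda c}$. This gives monotonicity and convexity, hence
continuity on $(0,|\M|)$, and so $D_t=\bigcup_{s<t}D_s$. The last claim follows
from $u_s\ge sG_N(\cdot,x_0)-G_N1$.

(c) This holds for $u_t^j$ with $j$ large by the maximum principle, and it
passes to the limit.

(d) Suppose $\{u_s^N>0\}\Subset N$. Integrating \eqref{eq:obst} gives
$s=|\{u_s^N>0\}|<|\M|$. The extension of $u_s^N$ by zero is a comparison function
on every $U_j$, so $u_s\le u_s^N$. On the other hand $u_s^N\le u_s$ whenever
$s<|\M|$, by comparison on $N$. These two inequalities prove (d).
\end{proof}

By (d), the set $D_{x_0}(r)$ of \cite{BBL} is defined exactly when
$r^n<|\M|$ and $D_{r^n}\Subset\M$, and then it equals $D_{r^n}$. The next lemma
turns points of $D_t$ into competitors for \eqref{eq:T}. Its test function is in
the spirit of Kuran's use of the Poisson kernel \cite{K}.

\begin{lem}[Approximation from Inside]\label{Inner}
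Let $0<t<|\M|$.
\begin{itemize}
\item[(a)] $D_t$ is an increasing union of smooth domains $\Omega_j\ni x_0$ such
that $\int_{\Omega_j}h\le t\,h(x_0)$ for all harmonic $h\ge0$ on $\Omega_j$.
\item[(b)] For each $y\in D_t\setminus\{x_0\}$ there is a subharmonic $v_y\ge0$
on $\M\setminus\{y\}$ with $v_y(x_0)=1$ and $\int v_y<t$.
\item[(c)] For each $\rho>0$, we have $D_s\subset B_{x_0}(\rho)$ for all small
$s$.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Lemma \ref{Inner}]
The function $u_t^j$ is smooth where it is positive, except at $x_0$. By Sard's
theorem we may choose $\eps_j\downarrow0$ with $\eps_j$ a regular value of
$u_t^j$. The smooth domains $\Omega_j=\{u_t^j>\eps_j\}$ increase to $D_t$. For a
regular value $\eps>\eps_j$, Green's formula gives
\[
\int_{\{u_t^j>\eps\}}h-t\,h(x_0)=-\int_{\{u_t^j=\eps\}}h\,|\nabla u_t^j|\,dS\le0 .
\]
Letting $\eps\downarrow\eps_j$ proves (a).

For (b), take $j$ with $y\in\Omega_j$. Then
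\[
0<u_t^j(y)-\eps_j=tG_{\Omega_j}(y,x_0)-\int_{\Omega_j}G_{\Omega_j}(y,x)\,dx .
\]
So we can take $v_y=G_{\Omega_j}(y,\cdot)/G_{\Omega_j}(y,x_0)$, extended by zero.

If $y\in D_s\setminus B_{x_0}(\rho)$, then (S2) applied to $v_y$ on
$B_{x_0}(\rho)$ gives $1\le C(\rho)s$. This proves (c).
\end{proof}

\subsection{Regularity and Nondegeneracy}
The following estimates are standard; compare \cite[Section 3]{BBL}.

\begin{lem}[Growth Estimates]\label{Growth}
Let $0<t<|\M|$ and $u=u_t$.
\begin{itemize}
\item[(a)] If $u(z)=0$, then $|\nabla u|^2\le Cu$ and $u\le Cd_z^2$ near $z$,
for some $C$.
\item[(b)] Let $y\in D_t$ and $B_y(\rho)\Subset\M\setminus\{x_0\}$. If
$\Delta d_y^2\le A$ in $B_y(\rho)$ as distributions, with $A>0$, then
$u(x)\ge u(y)+\rho^2/A$ at some $x$ with $d_y(x)=\rho$.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Lemma \ref{Growth}]
(a) Near $z$ we have $u\ge0$ and $|\Delta u|\le1$. For $y$ near $z$ and small
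$\rho$, the inhomogeneous Harnack inequality and the interior gradient estimate
give
\[
\sup_{B_y(\rho)}u\le C(u(y)+\rho^2),\qquad
|\nabla u(y)|\le C\Big(\rho^{-1}\sup_{B_y(\rho)}u+\rho\Big).
\]
If $u(y)>0$ take $\rho=\sqrt{u(y)}$. If $u(y)=0$ then $\nabla u(y)=0$. Thus
$|\nabla u|^2\le Cu$, so $\sqrt u$ is Lipschitz near $z$.

(b) The function $u-d_y^2/A$ is subharmonic on $D_t\cap B_y(\rho)$. It is
therefore at least $u(y)>0$ at some boundary point of this set, and such a point
cannot lie on $\partial D_t$.
\end{proof}

For relatively compact sets the next result is in \cite{AB1}. We give a short
local proof, which covers all $t$.

\begin{theo}[Strict Nesting]\label{Nest}
If $0<s<t<|\M|$, then $\overline{D_s}\subset D_t$.
\end{theo}

\begin{proof}[Proof of Theorem \ref{Nest}]
Suppose $z\in\overline{D_s}\setminus D_t$, so that $u_s(z)=u_t(z)=0$. Near $z$ we
have $|\nabla u_s|^2\le Cu_s$ and $u_t\le Cd_z^2$. Fix $\alpha\in(0,1)$ with
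$(1-\alpha)C\le\frac12$. Then in $D_s$, near $z$,
\[
\Delta u_s^\alpha
=\alpha u_s^{\alpha-1}\Big(1-(1-\alpha)\frac{|\nabla u_s|^2}{u_s}\Big)
\ge\frac\alpha2\,u_s^{\alpha-1}.
\]
Hence we can fix $\rho>0$ so small that $B_z(2\rho)\Subset\M\setminus\{x_0\}$
and, for all $y\in B_z(\rho)$,
\[
\Delta d_y^2\le2n+1\ \text{ in } B_y(\rho),\qquad
\Delta u_s^\alpha\ge2n+1\ \text{ in } D_s\cap B_y(\rho).
\]

Let $y\in D_s\cap B_z(\rho)$. On $V=D_s\cap B_y(\rho)$ the function
$q=u_s^\alpha-d_y^2$ is subharmonic and $p=u_t-u_s$ is harmonic. Convexity in the
parameter gives $p\ge(t/s-1)u_s\ge0$. At a point of $\partial V$ where $q>0$ we
must have $d_y=\rho$ and $u_s^\alpha>\rho^2$. There
\[ q\le u_s^\alpha\le\rho^{2(\alpha-1)/\alpha}u_s\le Kp, \]
with $K$ independent of $y$. So $q\le Kp$ on all of $\partial V$, and therefore
\[ u_s(y)^\alpha=q(y)\le Ku_t(y)\le KC\,d_z(y)^2 . \]
Thus $u_s=O(d_z^{2/\alpha})$. But Lemma \ref{Growth}(b), applied at points of
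$D_s$ tending to $z$, gives
$\max_{\overline{B_z(\sigma)}}u_s\ge\sigma^2/(2n+1)$ for all small $\sigma$.
Since $2/\alpha>2$, this is a contradiction.
\end{proof}

Together with Lemma \ref{Inner}(c), this proves Theorem \ref{Main}(A).

\section{The Mean Value Theorem}\label{MVT}

We first recall the inequality in the compact case, and then use it to compute
the maximal radius.

\begin{lem}[The Compact Case]\label{Cpt}
Let $N$ be a smooth domain with $D_t\Subset N$, and let $v$ be subharmonic near
$\overline N$. Then $|D_t|=t$ and $t\,v(x_0)\le\int_{D_t}v$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{Cpt}]
Since $u_t$ has compact support in $N$, we can test \eqref{eq:obst} with any
harmonic $h$ on $N$. This gives $\int_{D_t}h=t\,h(x_0)$, and in particular
$|D_t|=t$. The harmonic term in \eqref{eq:rep} vanishes, so
$G_N\chi_{D_t}\le tG_N(\cdot,x_0)$. Integrate this against $\mu=\Delta v$ and use
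(S1).
\end{proof}

\begin{theo}[The Maximal Radius]\label{Radius}
For $0<t<|\M|$, we have $D_t\Subset\M$ if and only if $t<T(x_0)$.
\end{theo}

\begin{proof}[Proof of Theorem \ref{Radius}]
Suppose $D_t$ is not relatively compact, and choose $y_k\in D_t\setminus U_k$.
The functions $v_{y_k}$ of Lemma \ref{Inner}(b) are subharmonic on $U_k$. By (S3)
and Fatou's lemma they have a limit $v\ge0$ which is subharmonic on $\M$, with
$v(x_0)\ge1$ and $\int v\le t$. Hence $T(x_0)\le t$.

Now suppose $D_t\Subset\M$. We may assume $T(x_0)<\infty$. Applying (S3) to a
minimizing sequence gives a subharmonic $v\ge0$ with $v(x_0)\ge1$ and
$\int v\le T(x_0)$. By the maximum principle, $v$ cannot vanish almost everywhere
outside a compact set. So Lemma \ref{Cpt} yields
\[ t\le\int_{D_t}v<\int_{\M}v\le T(x_0). \qedhere \]
\end{proof}

Since $T(x_0)>0$ by (S2), this theorem and Lemma \ref{Global}(d) prove Theorem
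\ref{Main}(B). They also show that $\bigcup_{r<r_0}D_{x_0}(r)$ is never
relatively compact: it is $D_{T(x_0)}$ if $T(x_0)<|\M|$, and otherwise it has
volume $|\M|$. This confirms the expectation in \cite[Section 4]{BBL} that the
sets grow until they reach the boundary or escape to infinity.

\begin{rmk}[Size of the Sets]
We can apply the theorem to a ball $B=B_{x_0}(R)\Subset\M$ in place of $\M$. By
Lemma \ref{Global}(d), $D_t\Subset B$ if and only if $1/t$ exceeds the best
constant $C$ in the inequality $v(x_0)\le C\int_Bv$ for nonnegative subharmonic
functions on $B$. So an outer bound for the mean value sets is equivalent to an
$L^1$ mean value inequality of the kind proved in \cite{LS}, with the same
constant.
\end{rmk}

Beyond $T(x_0)$ the sets are no longer relatively compact, and the MVT depends on
the behavior of the function at infinity. We treat all size conditions at once.

\begin{defi}[Admissible Classes]
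A nonempty set $\X$ of nonnegative integrable functions on $\M$ is
\emph{admissible} if it contains every measurable $g$ such that
$0\le g\le f+c\chi_A$ almost everywhere, for some $f\in\X$, $c>0$, and $A$ of
finite volume. We put
\[
T_\X:=\inf\Big\{\frac1{v(x_0)}\int_\M v\;:\;v\in\X\text{ is subharmonic on }\M,\
v(x_0)>0\Big\},
\]
with $\inf\emptyset=\infty$.
\end{defi}

The nonnegative functions in $L^1\cap L^p$ form an admissible class for each
$1\le p\le\infty$. For $p=1$ we get $T_\X=T(x_0)$.

\begin{theo}[The Exact Range for a Class]\label{Range}
Let $\X$ be admissible and $0<t<|\M|$. The following are equivalent.
\begin{itemize}
\item[(a)] $t\le T_\X$.
\item[(b)] The conclusions of Theorem \ref{Main}{\rm(C)} hold for every
subharmonic $v$ on $D_t$ with $v^+\chi_{D_t}\in\X$.
\item[(c)] Some measurable set $E$ with $|E|=t$ satisfies
$t\,v(x_0)\le\int_Ev$ for every $v\in\X$ which is subharmonic on $\M$.
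\end{itemize}
\end{theo}

The proof needs two lemmas. The first says that below the threshold, $D_t$
supports no subharmonic function of the class. The second says that such
functions are the only obstruction to integrating by parts.

\begin{lem}[No Trapped Functions]\label{Trap}
Let $0<t<|\M|$ and $t<T_\X$. If $w\in\X$ is subharmonic on $\M$ and vanishes
almost everywhere outside $D_t$, then $w\equiv0$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{Trap}]
Suppose not. Let $w_j$ be the Poisson modification of $w$ in the domain
$\Omega_j$ of Lemma \ref{Inner}. It is bounded on $\Omega_j$, so $w_j\in\X$. For
large $j$, $w$ does not vanish identically on $\Omega_j$, and so $w_j(x_0)>0$.
These values increase with $j$. By Lemma \ref{Inner}(a),
\[ \int_\M w_j\le t\,w_j(x_0)+\int_{D_t\setminus\Omega_j}w . \]
The last term tends to zero. Dividing by $w_j(x_0)$ gives $T_\X\le t$, a
contradiction.
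\end{proof}

\begin{lem}[Integration by Parts at Infinity]\label{Parts}
Let $O\subset\M$ be open, and let $v\ge1$ be subharmonic and integrable on $O$.
Assume that $w\equiv0$ is the only subharmonic function on $\M$ with
$0\le w\le v\chi_O$ almost everywhere. Let $\phi\in W^{2,2}_\loc(\M)$ be
nonnegative, with $\Delta\phi$ bounded, and with its closed (possibly noncompact)
support contained in $O$. Then
\[ \int_Ov\,\Delta\phi\ge0 . \]
\end{lem}

\begin{proof}[Proof of Lemma \ref{Parts}]
We split $v$ into two subharmonic pieces, one with bounded support and one
vanishing near $\partial O$. The tool is the Doob transform of $\Delta$ by $v$.

Choose open sets $O',O''$ and $\zeta\in C^\infty(\M;[0,1])$ with
\[
\operatorname{supp}\phi\subset O',\qquad \zeta=1\text{ on }O',\qquad
\operatorname{supp}\zeta\subset O'',\qquad \overline{O''}\subset O .
\]
Let $W_j=O''\cap U_j$. Since $W_j\Subset O$, the function $v$ is bounded on
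$W_j$. Let $\psi_j$ minimize $\int_{W_j}v^2|\nabla\psi|^2$ over
$\zeta+W_0^{1,2}(W_j)$, and extend it by $\zeta$ outside $W_j$. Truncation shows
that $0\le\psi_j\le1$. We claim that
\begin{equation}\label{eq:sub}
\int v^2\,\nabla\psi\cdot\nabla\varphi\le0
\end{equation}
for every bounded nonnegative $\varphi\in W^{1,2}$ with compact support in $V$,
in each of the two cases
\[ (\psi,V)=(\psi_j,\ U_j\cap O)\qquad\text{and}\qquad(\psi,V)=(1-\psi_j,\ O'). \]

To see this, take $\eta\in C_c^\infty(V;[0,1])$ equal to $1$ on the support of
$\varphi$. In the first case $\eta\psi=\eta\zeta+\eta(\psi_j-\zeta)$, and in the
second $\eta\psi=\eta(\zeta-\psi_j)$. In both cases $\eta\psi\in W_0^{1,2}(W_j)$.
For $\eps>0$ we have $0\le\min\{\psi,\eps\varphi\}\le\eta\psi$, so
$\min\{\psi,\eps\varphi\}\in W^{1,2}_0(W_j)$ as well. Now $\psi$ minimizes the
energy for its own boundary values, and
$(\psi-\eps\varphi)^+=\psi-\min\{\psi,\eps\varphi\}$ is a competitor. Hence
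\[
\int_{W_j}v^2|\nabla\psi|^2\le\int_{W_j}v^2|\nabla(\psi-\eps\varphi)|^2 .
\]
Let $\eps\downarrow0$. Since $\psi$ and $\nabla\psi$ vanish almost everywhere on
$V\setminus W_j$, we obtain \eqref{eq:sub}.

For nonnegative $\varphi\in C_c^\infty(V)$, the product rule gives
\[
\int\nabla(v\psi)\cdot\nabla\varphi
=\int v^2\,\nabla\psi\cdot\nabla\Big(\frac\varphi v\Big)
+\int\nabla v\cdot\nabla(\psi\varphi).
\]
The first term on the right is nonpositive by \eqref{eq:sub}, and the second by
(S2). So $v\psi$ is subharmonic on $V$. This has two consequences.

First, $w_j=v\psi_j$ vanishes outside $\overline{O''}$, so its extension by zero
is subharmonic on $U_j$. It satisfies $0\le w_j\le v\chi_O$. By (S3) and the
hypothesis, a subsequence of the $w_j$ tends to $0$ almost everywhere.

Second, $p_j=v(1-\psi_j)$ is subharmonic on $O'$ and vanishes almost everywhere
on $O'\setminus U_j$. Take a nonnegative $\eta\in C_c^\infty(\M)$ equal to $1$
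near $\overline{U_j}$. Then $\eta\phi$ has compact support in $O'$, and (S2)
gives
\[ \int_{O'}p_j\,\Delta\phi=\int_{O'}p_j\,\Delta(\eta\phi)\ge0 . \]
Since $0\le p_j\le v$ and $p_j=v-w_j\to v$ along the subsequence, dominated
convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Range}]
Clearly (b) implies (c) with $E=D_t$, and (c) implies (a). Assume (a), and let
$v$ be as in (b). For $k>0$ put $v_k=\max\{v,-k\}+k+1$. Then $v_k\ge1$ is
subharmonic and $v_k\chi_{D_t}\in\X$.

Let $0\le a<b<c<t$, and consider
\[ \phi=(c-b)u_a+(b-a)u_c-(c-a)u_b . \]
By Lemma \ref{Global}(b), $\phi\ge0$. The poles at $x_0$ cancel, so
$\phi\in W^{2,2}_\loc(\M)$ by \eqref{eq:rep}, and
\[ \Delta\phi=(c-b)\chi_{D_a}+(b-a)\chi_{D_c}-(c-a)\chi_{D_b}. \]
Choose $t'\in(c,t)$ and let $O=D_{t'}$. The support of $\phi$ lies in
$\overline{D_c}$, which is contained in $O$ by Theorem \ref{Nest}. Since
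$t'<T_\X$, Lemma \ref{Trap} shows that Lemma \ref{Parts} applies to $v_k$. Thus
\begin{equation}\label{eq:convex}
(c-a)\int_{D_b}v_k\le(c-b)\int_{D_a}v_k+(b-a)\int_{D_c}v_k .
\end{equation}
As $D_t=\bigcup_{c<t}D_c$, this also holds for $c=t$.

Taking $v=0$ shows that $s\mapsto|D_s|$ is convex on $[0,t]$. It equals $s$ for
small $s$ by Lemmas \ref{Inner}(c) and \ref{Cpt}, and it never exceeds $s$.
Hence $|D_s|=s$ on $[0,t]$.

For general $v$ we may now subtract the constant $k+1$ in \eqref{eq:convex} and
let $k\to\infty$. By monotone convergence, \eqref{eq:convex} holds for $v$, with
integrals in $[-\infty,\infty)$. With $a=0$ it says that $s^{-1}\int_{D_s}v$ is
nondecreasing. This average is finite for small $s$, so $v\in L^1(D_t)$. For
small $s$ it is at least $v(x_0)$, by Lemma \ref{Cpt} in a small ball. Its limit
as $s\downarrow0$ is at most $v(x_0)$, by upper semicontinuity and Lemma
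\ref{Inner}(c). This proves \eqref{eq:MVT}.
\end{proof}

Taking for $\X$ all nonnegative integrable functions proves Theorem
\ref{Main}(C)(i), together with its optimality.

\begin{proof}[Proof of Corollary \ref{Crit}]
The Liouville property gives $T(x)=|\M|$ for all $x$ directly from \eqref{eq:T}.
For the converse, let $v\ge0$ be integrable and subharmonic. If
$T\equiv|\M|<\infty$, then $v\le|\M|^{-1}\int_\M v$ everywhere, so $v$ is
constant. If $T(x_0)=\infty$ at even one point, then by \eqref{eq:MVT} the
averages $t^{-1}\int_{D_t}v$ are nondecreasing on $(0,\infty)$. They are
nonnegative and tend to $0$ as $t\to\infty$, so they all vanish. The sets $D_t$
exhaust $\M$ by Lemma \ref{Global}(b), and hence $v\equiv0$.
\end{proof}

\section{Results for Complete Manifolds}\label{Complete}

It remains to prove (C)(ii) and its optimality. Given $\Phi$ satisfying
\eqref{eq:Osgood}, let $\X_\Phi$ consist of the nonnegative integrable $f$ with
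\[ \int_{\{f>c\}}\Phi(f-c)<\infty\qquad\text{for some } c>0. \]
This class is admissible because $\Phi$ is nondecreasing. Also
$\sigma/\Phi(\sigma)\le\int_0^\infty d\tau/\Phi(\tau)$, so
$\Phi(v^+)\in L^1(D_t)$ implies $v^+\chi_{D_t}\in\X_\Phi$. By Theorem
\ref{Range}, part (C)(ii) therefore follows from the next lemma. Liouville
theorems of this type are due to Yau \cite{Y} and Nadirashvili \cite{Na}. We
include the short proof of the version we need.

\begin{lem}[A Liouville Theorem]\label{Liou}
If $\M$ is complete, then every subharmonic $w\in\X_\Phi$ is constant.
Consequently $T_{\X_\Phi}=|\M|$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{Liou}]
With $c$ as in the definition of $\X_\Phi$, let $a(\sigma)=\sigma$ for
$\sigma\le c$, and $a(\sigma)=c+\int_0^{\sigma-c}d\tau/\Phi(\tau)$ for
$\sigma>c$. This function is Lipschitz and bounded on $[0,\infty)$, and $a'>0$.
We have $a^2/a'\le c\sigma$ for $\sigma\le c$, and $a^2/a'\le C\Phi(\sigma-c)$
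for $\sigma>c$. So $a(w)^2/a'(w)$ is integrable. Test $\Delta w\ge0$ with
$\eta^2a(w)$, where $\eta=\min\{1,(2-d_{x_0}/R)^+\}$ has compact support by
completeness. The Cauchy--Schwarz inequality gives
\[
\int\eta^2a'(w)|\nabla w|^2\le4\int\frac{a(w)^2}{a'(w)}|\nabla\eta|^2
\le\frac{C}{R^2}.
\]
Letting $R\to\infty$ shows that $\nabla w=0$.
\end{proof}

The next example completes the proof of Theorem \ref{Main}. It is a cusp, like
the manifolds with integrable harmonic functions in \cite{Ch,LS}. Here
$(\mathbb T^{n-1},g_0)$ is a flat torus of volume one.

\begin{prop}[Optimality of the Integrability]\label{Sharp}
Let $\Phi:[0,\infty)\to(0,\infty)$ be nondecreasing with
$\int_0^\infty d\sigma/\Phi=\infty$. There is a complete metric of infinite
volume on $\M=\R\times\mathbb T^{n-1}$ for which the first coordinate $y$ is
harmonic, $y^+\in L^1(\M)$, and $\Phi(y^+)$ is integrable over every set of
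finite volume. If $y(x_0)=1$ and $\int_\M y^+<|E|<\infty$, then
$|E|^{-1}\int_Ey<y(x_0)$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{Sharp}]
By mollification, choose a smooth $\Psi$ with
$\Phi(\sigma)+\sigma\le\Psi(\sigma)\le\Phi(\sigma+1)+\sigma$. Cauchy's
condensation test gives $\sum_k\min\{1,2^k/\Phi(2^k)\}=\infty$, and hence
$\int_0^\infty d\sigma/\Psi=\infty$. Thus $A(y)=1+\int_0^yd\sigma/\Psi$ tends to
infinity. Take a smooth $m>0$ with $m=1$ for $y\le0$ and $m=(\Psi A)^{-2}$ for
$y\ge1$, and let
\[ g=m(y)\,dy^2+m(y)^{1/(n-1)}g_0 . \]
The volume density is $m$, and $\Delta f(y)=f''/m$, so $y$ is harmonic. Moreover
\[
\int_1^\infty\sqrt m\,dy=\int_1^\infty\frac{A'}{A}\,dy=\infty,\qquad
\int_1^\infty\Psi m\,dy=\int_1^\infty\frac{A'}{A^2}\,dy<\infty .
\]
The first relation gives completeness, and the second gives the integrability
claims. Finally, $\int_Ey\le\int_\M y^+<|E|$.
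\end{proof}

We now ask which geometric hypotheses keep all the sets bounded. Li \cite{L}
proved the Liouville property of Corollary \ref{Crit} for complete manifolds with
$\Ric\ge-C(1+d_o^2)$, so $r_0^n=|\M|$ on these. The exact condition is the
integral test which Hsu \cite{Hs} used for the heat semigroup. No lower bound on
the volume of balls is needed.

\begin{theo}[The Optimal Ricci Bound]\label{Ricci}
Let $\kappa:[0,\infty)\to[1,\infty)$ be nondecreasing. If
$\int_0^\infty d\rho/\kappa=\infty$, then $r_0(x_0)^n=|\M|$ at every point of
every complete $\M$ which satisfies $\Ric\ge-(n-1)\kappa(d_o)^2$ for some
$o\in\M$. If the integral converges, then some complete $n$-manifold of infinite
volume satisfies this bound and has $r_0<\infty$ everywhere.
\end{theo}

\begin{proof}[Proof of Theorem \ref{Ricci}]
Let the integral diverge, and suppose that $D_t$ is unbounded for some $t<|\M|$.
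Then $m(R)=\sup\{u_t(x):d_{x_0}(x)\ge R\}$ is positive for every $R>0$. By Lemma
\ref{Global}(c) it is finite and is attained at a point $y$ with $d_{x_0}(y)=R$.
Let $R\ge2$ and $k_R=\kappa(R+1+d_o(x_0))$. The Laplacian comparison theorem
gives
\[ \Delta d_y^2\le2+2(n-1)\,k_Rd_y\coth(k_Rd_y)\le4nk_R
\qquad\text{in }B_y(1). \]
By Lemma \ref{Growth}(b), $m(R-1)\ge m(R)+1/(4nk_R)$. Summing over the integers
$R\ge2$ gives $m(1)=\infty$, a contradiction. So every $D_t$ is bounded, and
Theorem \ref{Radius} gives $T(x_0)=|\M|$.

If the integral converges, choose a smooth nondecreasing $k$ on $\R$ with
$\kappa((\rho-1)^+)\le k(\rho)\le\kappa(\rho^+)$. Give $\R\times\mathbb T^{n-1}$
the complete metric $d\rho^2+f(\rho)^2g_0$, where $f=\exp(-\int_0^\rho k)$. Its
volume is infinite. Its sectional curvatures lie between $-k^2$ and $k'-k^2$, so
the Ricci bound holds with $o\in\{\rho=0\}$. The function $h=\int_0^\rho f^{1-n}$
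is harmonic, and since $k$ is nondecreasing,
\[
\int_\M h^+=\int_0^\infty f(\sigma)^{1-n}\int_\sigma^\infty f^{n-1}\,d\rho\,d\sigma
\le\int_0^\infty\frac{d\sigma}{(n-1)k(\sigma)}<\infty .
\]
Now apply Corollary \ref{Crit} to $h^+$.
\end{proof}

\begin{rmk}[Nonparabolicity Is Not Needed]
The first half of this proof uses curvature only through Lemma \ref{Growth}(b).
Uniform nondegeneracy constants, as assumed in \cite[Theorem 5.2]{BBL}, give
$m(R-\rho)\ge m(R)+\gamma$ with fixed $\rho,\gamma>0$, which leads to the same
contradiction. So they alone imply $r_0^n=|\M|$.
\end{rmk}

The other hypothesis of that theorem is strong nonparabolicity, which means that
the minimal Green's function exists and tends to zero at infinity \cite{N}. We
close by showing that it is not enough by itself.

\begin{prop}[Nonparabolicity Is Not Sufficient]\label{SNP}
There is a complete, strongly nonparabolic surface of infinite area on which
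$r_0<\infty$ at every point.
\end{prop}

\begin{proof}[Proof of Proposition \ref{SNP}]
Write $\ell_i$ for the $i$-fold iterated logarithm of $|z|$. Let $a_k=\exp(2^k)$
and $F(z)=\prod_{k\ge1}(1-z/a_k)$. At most $2\ell_2$ of the $a_k$ lie below a
large $|z|$, so $\log|F|\le C\ell_1\ell_2$ for large $|z|$. In particular
$|F|\le\exp(Ck2^k)$ on $\{|z-a_k|\le1\}$, after enlarging $C$. By the Schwarz
lemma, $|F|<1$ on $\{|z-a_k|<2\eps_k\}$, where $\eps_k=\frac12\exp(-Ck2^k)$. Put
\[
K_k=\{|z-a_k|\le\eps_k\},\qquad \M=\C\setminus\bigcup_kK_k,\qquad v=\log^+|F| .
\]

We check that $\infty$ is a regular boundary point of $\M$. Let $E$ be the image
of $\bigcup K_k$ under $z\mapsto1/z$, and let
$E_i=E\cap\{e^{-i}<|z|\le e^{1-i}\}$. By Wiener's criterion
\cite[Theorem 5.4.1]{R}, it suffices that
$\sum_ii/\log(2/\operatorname{cap}E_i)=\infty$. For $i=2^k+1$, the set $E_i$
contains the segment $[1/(a_k+\eps_k),1/a_k]$, whose capacity is at least
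$\exp(-C'k2^k)$. The corresponding term is at least $c/k$, so the series
diverges. The circles $\partial K_k$ are regular as well. Hence the Green's
function of $\M$ tends to zero outside compact subsets of $\M$. In dimension two
the Green's function and subharmonicity are conformally invariant. So any
conformal metric on $\M$ is strongly nonparabolic and keeps $v$ subharmonic.

Take the metric $\lambda^2|dz|^2$ with $\lambda=\lambda_0+\sum_{k\ge1}\lambda_k$,
chosen as follows. The function $\lambda_0>0$ is smooth on $\C$ and equals
$1/(|z|\ell_1\ell_2\ell_3)$ for large $|z|$. Each $\lambda_k\ge0$ is smooth on
$\M$, is supported in $\{|z-a_k|<2\eps_k\}$, and equals $1/(|z-a_k|-\eps_k)$ near
$K_k$. Every curve which is unbounded in $\C$ or approaches some $K_k$ has
infinite length, so the metric is complete. The area near $K_1$ is infinite.
Since $v=0$ wherever $\lambda\ne\lambda_0$,
\[
\int_\M v\,\lambda^2\,dx\,dy\le C+C\int^\infty
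\frac{d|z|}{|z|\,\ell_1\ell_2\ell_3^2}<\infty .
\]
As $v$ is not constant, Corollary \ref{Crit} gives the result.
\end{proof}

\end{document}
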